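\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb R}
\def\cL{\mathcal L}
\def\cF{\mathcal F}
\def\cA{\mathcal A}
\def\fa{\mathfrak a}
\def\st{\mathsf t}
\def\eps{\varepsilon}
\def\uu{\underline u}
\def\ou{\overline u}

\begin{document}

\title[Large mass creation: sharp growth]{Superdiffusions with large mass creation --- pathwise comparison and sharp growth estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study superdiffusions $X$ corresponding to $Lu+\beta u-\alpha u^2$ with unbounded mass creation $\beta$. For $\alpha=\beta$, Chen and Engl\"ander transferred growth bounds from the embedded branching diffusion $Z$ to $X$. We make this comparison pathwise and remove its side condition. For conservative motion we show that $|Z_t|/|X_t|\to1$ whenever either mass tends to infinity.

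We then consider super-Brownian motion in $\R^d$, $d\ge1$, with $\beta(x)=b_0+C|x|^p$, $0<p\le2$, and any $\alpha$ satisfying a doubling condition. We determine the total mass, and the mass of a centered ball, almost surely up to a factor that is polynomial in the radius of the support. The answer involves an Airy correction and a single random time shift. For such $\alpha$ this solves a problem of Chen and Engl\"ander on local growth. For $p=2$ it gives the first order of $\log|X_t|$, which is random, and shows that $\log X_t(B)/\log|X_t|\to e^{-\pi}$. The expansion of the total mass also holds for branching Brownian motion.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Superdiffusions}
A superdiffusion models a cloud of mass that diffuses and is created and destroyed at random. It is specified by a quadruple $(L,\beta,\alpha;D)$. The elliptic operator $L$ generates the motion in $D\subseteq\R^d$, with killing on exit, $\beta$ is the mass creation term, and $\alpha>0$ is the intensity parameter. The law of the process is given by
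\[
E_\mu e^{-\langle g,X_t\rangle}=e^{-\langle u(t,\cdot),\mu\rangle},
\]
where $u$ is the minimal nonnegative solution of $\dot u=Lu+\beta u-\alpha u^2$, $u(0,\cdot)=g$. Throughout, $\mu\ne0$ is a finite measure with compact support, $|X_t|$ is the total mass, and $S=\{|X_t|>0\text{ for all }t\}$.

When $\alpha=\beta$, the process has a discrete companion $Z$, whose particles move according to $L$ and split in two at rate $\beta$. In the coupling of Fleischmann and Swart \cite{FS}, \cite[Section 6.1]{CE}, for every $t\ge0$,
\begin{equation}\label{coupling}
\text{given $(X_s)_{s\le t}$, $Z_t$ is a Poisson point process with intensity $X_t$.}
\end{equation}

\subsection{Motivation}
For large $\beta$ the mass grows faster than exponentially, and its expectation does not reflect its typical size. Chen and Engl\"ander \cite[Theorem 1.1]{CE} used \eqref{coupling} to show that an almost sure bound $\limsup|Z_t|/f(t)\le1$ passes from $Z$ to $X$. They proved a similar statement for lower bounds, under the extra hypothesis that $|X_t|\to\infty$ on $S$. Our first result holds path by path and needs no such hypothesis. For conservative motion it shows that the two masses are asymptotically equal.

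\begin{thm}[Pathwise comparison between $Z$ and $X$]\label{T:comp}
Let $\alpha=\beta$, and let $X$ and $Z$ be coupled by \eqref{coupling}, with $|X|$ finite and continuous and $|Z|$ finite and right-continuous.
\begin{enumerate}
\item[(i)] For every continuous $f\ge0$ with $f(t)\to\infty$, almost surely
\[
\liminf_{t\to\infty}\frac{|Z_t|}{f(t)}\le\liminf_{t\to\infty}\frac{|X_t|}{f(t)}\le
\limsup_{t\to\infty}\frac{|X_t|}{f(t)}\le\limsup_{t\to\infty}\frac{|Z_t|}{f(t)}.
\]
\item[(ii)] Let $L$ be conservative on $D$. Almost surely, either both masses stay bounded, or both tend to infinity and
\[
|Z_t|=|X_t|+O\big(\sqrt{|X_t|\log|X_t|}\big).
\]
In particular, the two outer inequalities in {\rm(i)} are equalities.
\end{enumerate}
\end{thm}

Poisson fluctuations show that the error in (ii) is optimal up to the logarithm. No spectral assumption is made, in contrast to skeleton-based laws of large numbers such as \cite{EKW}.

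The main application in \cite{CE} concerns super-Brownian motion with $d=1$ and $\alpha=\beta$. Using results on branching Brownian motion \cite{BBHH,BBHHR}, Theorem 1.2 of \cite{CE} gives $\log|X_t|\sim K_pt^{(2+p)/(2-p)}$ when $\beta=1+|x|^p$, $p<2$. In the quadratic case it gives the first order of $\log\log|X_t|$. The first order of the extreme particle was found in \cite{HH}. The exact growth of the local mass is posed as an open problem at the end of \cite[Section 5]{CE}. To our knowledge no finer almost sure asymptotics have been proved, for either process.

We treat these questions directly. Let $d\ge1$, $L=\frac12\Delta$, $D=\R^d$ and
\begin{equation}\label{beta}
\beta(x)=b(|x|),\quad b(\xi)=b_0+\tfrac12\gamma^2\xi^p,\qquad b_0\ge0,\ \gamma>0,\ 0<p\le2 .
\end{equation}
Let $\alpha>0$ be locally H\"older continuous and \emph{doubling}:
\begin{equation}\label{doubling}
\alpha(x)\le C\alpha(x')\quad\text{if }|x|,|x'|\ge1\text{ and }\tfrac12\le|x|/|x'|\le2 .
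\end{equation}
This includes $\alpha=\beta$ when $b_0>0$, and every $\alpha\asymp(1+|x|)^k$, $k\in\R$. Let $-\fa=-2.338\ldots$ be the largest zero of the Airy function $\mathrm{Ai}$. Put
\[
\kappa(\rho)=(4b'(\rho))^{1/3},\qquad V(\rho)=\sqrt{2b(\rho)-\fa\kappa(\rho)^2},\qquad
m(\rho)=\int_{\rho_*}^\rho\frac{d\xi}{V(\xi)},
\]
where $\rho_*$ is so large that $V\ge1$ and $V'>0$ on $[\rho_*,\infty)$. Let $r$ be the inverse function of $m$. For $E\ge2b(\rho_*)$ define $\rho_E$, $\ell_E$ and $q_E$ by
\[
2b(\rho_E)=b(\ell_E)=E,\qquad q_E(\xi)=\sqrt{2(E-b(\xi))}.
\]
For $a\in[0,\infty]$ set
\[
\Phi_a(E)=Em(\rho_E)+\int_{\rho_E}^{\ell_E}q_E+\int_{a\wedge\ell_E}^{\ell_E}q_E,\qquad
\Gamma_a(t)=\sup_E\{Et-\Phi_a(E)\}.
\]
Finally, let $B_a=\{|x|<a\}$, so that $B_\infty=\R^d$, and let
\[
T(\rho)=\inf\{t:X_t(\{|x|>\rho\})>0\}.
\]

\begin{thm}[Spread and growth up to a polynomial factor]\label{T:main}
Assume \eqref{beta} and \eqref{doubling}. Then $T(\rho)\to\infty$ almost surely, and $P_\mu(S)>0$. There is a random variable $\tau$, finite and not almost surely constant on $S$, such that the following hold almost surely on $S$.
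\begin{enumerate}
\item[(i)] $T(\rho)=m(\rho)+\tau+O(\rho^{-p}\log\rho)$ as $\rho\to\infty$.
\item[(ii)] For each fixed $a\in(0,\infty]$, as $t\to\infty$,
\[
\log X_t(B_a)=\Gamma_a(t-\tau)+O(\log r(t)).
\]
\item[(iii)] For every nonempty bounded open set $B$, as $t\to\infty$,
\[
\log X_t(B)=\Gamma_0(t-\tau)+O(r(t)^{p/2}).
\]
\end{enumerate}
\end{thm}

The error in (ii) is $O(\log t)$ if $p<2$, and $O(t)$ if $p=2$. The error in (iii) cannot be reduced, because $\Gamma_a-\Gamma_0$ has that order for $0<a<\infty$.

\begin{cor}[Explicit rates]\label{C:expl}
Suppose that $b_0=0$ or $p=2$. Put
\[
\theta=\int_1^{2^{1/p}}\frac{d\eta}{\sqrt{2-\eta^p}},\qquad
\theta_{\rm loc}=\theta+\int_0^{2^{1/p}}\frac{d\eta}{\sqrt{2-\eta^p}} .
\]
For a suitable deterministic translate $\tilde\tau$ of $\tau$, let $N_t=\gamma\varrho_t^{1+p/2}$, where
\[
\varrho_t=\Big(\frac{(2-p)\gamma(t-\tilde\tau)}{2+(2-p)\theta}\Big)^{\frac2{2-p}}\quad(p<2),\qquad
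\varrho_t=e^{\gamma(t-\tilde\tau)-\theta}\quad(p=2).
\]
Then, almost surely on $S$,
\begin{equation}\label{explicit}
\log|X_t|=\frac{2+(2-p)\theta}{2+p}\,N_t-\frac{3\fa(2p)^{2/3}}{2-5p}\,N_t^{1/3}+O(\log N_t).
\end{equation}
If $p=2/5$, read $3/(2-5p)$ as $\frac12\log\varrho_t$. For $B$ as in Theorem \ref{T:main}, the same formula holds for $\log X_t(B)$, with $\theta_{\rm loc}$ in place of $\theta$ throughout and with error $O(\varrho_t^{p/2})$. If $b_0>0$ and $p<2$, the first term still gives the leading order.
\end{cor}

The Airy term is of larger order than the effect of the random shift exactly when $p\le2/5$.

\begin{example}[Linear mass creation]
The case $\beta(x)=|x|$ is the one in the open problem of \cite{CE}. In every dimension, and for every doubling $\alpha$,
\begin{align*}
\log X_t(B)&=\tfrac{3-2\sqrt2}{6}(t-\tilde\tau)^3+O(t),\\
\log|X_t|&=\tfrac1{12}(t-\tilde\tau)^3+2^{-2/3}\fa t+O(\log t).
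\end{align*}
\end{example}

\begin{example}[Quadratic mass creation]
Let $\beta(x)=b_0+C|x|^2$, so that $\gamma=\sqrt{2C}$. Let $\mathcal R_t$ be the largest distance from the origin reached by time $t$. Then $e^{-\gamma t}\mathcal R_t$ converges on $S$ to the positive, non-constant random variable $e^{-\gamma\tilde\tau}$, and
\begin{equation}\label{quadratic}
\frac{\log|X_t|}{\mathcal R_t^2}\to\frac\gamma2e^{-\pi/2},\qquad
\frac{\log X_t(B)}{\log|X_t|}\to e^{-\pi}.
\end{equation}
These are the constants predicted for the particle system by a heuristic PDE argument in \cite[Section 2.4]{BBHHR}.
\end{example}

\begin{cor}[Branching Brownian motion]\label{C:bbm}
Let $Z$ be binary branching Brownian motion in $\R^d$ with rate \eqref{beta}, started from one particle. With an almost surely finite $\tau$, Theorem \ref{T:main}{\rm(i)} holds for $Z$, and so does {\rm(ii)} for $a=\infty$. Hence so do \eqref{explicit} and the first limit in \eqref{quadratic}, for the parameters stated there.
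\end{cor}

Several ideas come from earlier work. The dominant mass first follows the front and then moves along a Newtonian trajectory; this picture, and the leading constants for $d=1$ and $p<2$, are due to \cite{BBHHR}. Corrections with exponent $1/3$, and the role of the Airy function, are known for time-inhomogeneous models \cite{FZ,MZ,NRR} and for weak linear potentials \cite{RS}. A random shift of the front goes back to \cite{LS}.

\subsection{Outline}
Section \ref{S:prel} fixes notation and records two consequences of the maximum principle. Theorem \ref{T:comp} is proved in Section \ref{S:poiss}. Section \ref{S:spread} treats the spread of the support. Section \ref{S:mass} treats the mass, proves the corollaries and lists what remains open. The Appendix contains the calculus needed for $\Gamma_a$.

\section{Preliminaries}\label{S:prel}

\subsection{Notation}
Except in Section \ref{S:poiss}, we assume \eqref{beta} and \eqref{doubling}. We write
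\[
\cL=\partial_t+\tfrac12\Delta+\beta,\qquad\tau(\rho)=T(\rho)-m(\rho),
\]
and $\Omega_\infty=\{T(\rho)<\infty\text{ for all }\rho\}$. Fix a smooth radial function $|x|_*$ with gradient of length at most $1$, equal to $|x|$ outside $B_1$, and satisfying $|x|\le|x|_*\le1$ in $B_1$.

Most estimates concern one large scale $R=2^n$, for which we put
\[
v=R^{p/2},\quad\vartheta=R/v,\quad N=Rv,\quad\kappa_R=vN^{-1/3},\quad\eps=v^{-2}\log R .
\]
For $\rho\asymp R$ we have $V\asymp v$, $V'\asymp v/R$, $\kappa\asymp\kappa_R$ and $b'\asymp\kappa_R^3$. Also $\kappa_R^2\vartheta=N^{1/3}$. Let $C_*=2^{7+1/p}$. By \eqref{doubling}, $R^{-C}\le\alpha(x)\le R^C$ for $1\le|x|\le C_*R$. The constants $c,C,K$ do not depend on $R$ and may change from line to line. In almost sure statements, the meaning of ``large'' may depend on the sample point.

\emph{Grid radii} are the points of $R+v^{-1}\mathbb Z$. \emph{Grid times} and \emph{grid shifts} are the points of $v^{-2}\mathbb Z\cap[-R^2,R^2]$. We also fix a \emph{net} of $O(R^{2d})$ points such that the balls of radius $1/(2v)$ around them cover $B_{C_*R}$.

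An event is \emph{negligible} if its probability is $O(R^{-7})$. There are $O(R^6)$ pairs consisting of a grid radius of order $R$ and a grid time. So, by the Borel--Cantelli lemma, negligible events indexed by such pairs almost surely do not occur for large $R$. The same is true of polynomially many events of probability at most $e^{-R/2}$.

\subsection{The construction of the process}
Let $X^\rho$ be the superprocess killed on leaving $B_\rho$, and let $\Xi^\rho$ be its exit measure on $[0,\infty)\times\partial B_\rho$. These are realized on one probability space, with $X^\rho$ increasing in $\rho$, and $X=\sup_\rho X^\rho$. The Laplace functional of $X$ is given by the minimal solution, as in \cite{CE}. We do not assume in advance that $X$ is finite. We use the following standard facts \cite{Dy,DP}.

\begin{enumerate}
\item[(F1)] If $\rho'>\rho$, then $X_t=X_t^{\rho'}$ for $t\le T(\rho)$. If $T(\rho)<t$ and $\operatorname{supp}\mu\subset B_{\rho'}$ with $\rho'<\rho$, then $\Xi^{\rho'}$ charges the times up to $t$.
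\item[(F2)] For $f\in C^{1,2}$ with compact spatial support in $B_\rho$, the process $\langle f_t,X^\rho_t\rangle-\int_0^t\langle\cL f_s,X^\rho_s\rangle ds$ is a continuous martingale.
\item[(F3)] Let $\rho<\rho'$, and condition on the evolution of the mass before it leaves $B_\rho$. Then $(X^{\rho'}-X^\rho,\Xi^{\rho'})$ has the law of $(X^{\rho'},\Xi^{\rho'})$ started from the space-time measure $\Xi^\rho$.
\item[(F4)] Let $F_t\ge0$ be a path functional such that $e^{\int_0^t\beta(Y_s)ds}F_t(Y)$ is a supermartingale for Brownian motion $Y$. Then the integral of $F_t$ over the ancestral paths of $X_t$ is a supermartingale.
\end{enumerate}

In the lemmas of Sections \ref{S:prel} and \ref{S:spread}, $X$ stands for $X^{C_*R}$ and $(\cF_t)$ for its right-continuous filtration. By (F1), this replacement does not affect the times $T(\rho)$ considered at scale $R$, or the process before those times. It can only decrease the mass.

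\subsection{Two consequences of the maximum principle}

\begin{lem}[Subsolutions]\label{L:sub}
Let $u\ge0$ be continuous with compact support in $[t_0,t_1]\times B_{C_*R}$. Suppose that $u$ is $C^{1,2}$ and satisfies $\cL u\ge0$ on $\{u>0\}$. Put $\Lambda=(t_1-t_0)\sup\alpha u$ and $M_t=\langle u_t,X_t\rangle$. For every stopping time $\sigma\in[t_0,t_1]$,
\[
P\Big(\inf_{\sigma\le t\le t_1}M_t\le M_\sigma/6\ \Big|\ \cF_\sigma\Big)\le e^{-M_\sigma/(6\Lambda)}.
\]
\end{lem}

\begin{proof}
The function $\tilde u=\Lambda^{-1}e^{(t-t_1)/(t_1-t_0)}u$ satisfies $\cL\tilde u\ge\alpha\tilde u^2$ where it is positive. By the maximum principle, it lies below the solution of $\cL u=\alpha u^2$ that agrees with it at any later time. Hence $e^{-\langle\tilde u_t,X_t\rangle}$ is a continuous supermartingale. Apply the maximal inequality, and note that $1/e-1/6>1/6$.
\end{proof}

\begin{lem}[Barriers]\label{L:bar}
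Let $k:[t_0,t_1]\to(0,C_*R)$ be smooth. Suppose that $u\ge0$ satisfies $\cL u\le\alpha u^2$ on $\{|x|<k(t)\}$ and tends to infinity at the lateral boundary. If $\operatorname{supp}X_{t_0}\subset B_{k(t_0)}$, then
\[
P\big(X_t(\{|x|>k(t)\})>0\text{ for some }t\in[t_0,t_1]\ \big|\ \cF_{t_0}\big)\le\langle u_{t_0},X_{t_0}\rangle .
\]
\end{lem}

\begin{proof}
This is the argument of Iscoe \cite{Is}. Take a bounded Lipschitz $\phi\ge0$ that is positive exactly on $\{|x|>k(t)\}$. The log-Laplace functional of $\lambda\int_{t_0}^{t_1}\langle\phi_t,X_t\rangle dt$ is a bounded solution of $\cL w=\alpha w^2-\lambda\phi$ that vanishes at $t_1$. By the maximum principle, $w\le u$ on $\{|x|<k(t)\}$. Let $\lambda\to\infty$ and use the continuity of $X$.
\end{proof}

\section{Poissonization method; proof of Theorem \ref{T:comp}}\label{S:poiss}

Let $\sigma$ be a stopping time for $X$. On $\{\sigma<\infty\}$, given the past of $X$, the variable $|Z_\sigma|$ is Poisson with mean $|X_\sigma|$. This is \cite[Theorem 6.2]{CE} applied to $\sigma\wedge k$, $k\ge1$. It follows from \eqref{coupling} by approximating $\sigma$ from above by dyadic stopping times.

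(i) Fix rationals $0<c<c'$, and let $\sigma_n=\inf\{t\ge n:|X_t|\le cf(t)\}$. By Chebyshev's inequality,
\[
P\big(\sigma_n<\infty,\ |Z_{\sigma_n}|>c'f(\sigma_n)\big)\le\frac{c}{(c'-c)^2\inf_{t\ge n}f(t)}\longrightarrow0 .
\]
If $\liminf|X_t|/f(t)<c<c'<\liminf|Z_t|/f(t)$, then the event on the left occurs for all large $n$. So this has probability zero. For the upper limits, argue in the same way with $\sigma_n=\inf\{t\ge n:|X_t|\ge c'f(t)\}$ and the event $|Z_{\sigma_n}|<cf(\sigma_n)$.

(ii) Now no particle dies, so $|Z|$ is nondecreasing. We have
\[
P\Big(\sup_s|X_s|\le k,\ |Z_t|\ge j\Big)\le P(\mathrm{Pois}(k)\ge j).
\]
Letting $t\to\infty$ and then $j\to\infty$, we see that $|Z|$ is bounded whenever $|X|$ is.

For large $n$ put $d_n=3\sqrt{n\log n}$. Let $\sigma_n$ be the first time at which $|X|=n$, and let $\sigma_n'$ be the first later time at which $|X|=n-3d_n$. A Poisson variable with mean at most $n$ deviates from its mean by more than $d_n$ with probability $O(n^{-2})$. So almost surely, for all large $n$,
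\[
\big||Z_{\sigma_n}|-n\big|\le d_n,\qquad|Z_{\sigma_n'}|\le n-2d_n,
\]
whenever the times concerned are finite. Monotonicity of $|Z|$ forces $\sigma_n'=\infty$. If $|X|$ is unbounded, then every $\sigma_n$ is finite, and for $\sigma_n\le t\le\sigma_{n+1}$,
\[
n-3d_n\le|X_t|\le n+1,\qquad n-d_n\le|Z_t|\le n+1+d_{n+1}.
\]
This proves (ii). \qed

\section{The spatial spread}\label{S:spread}

\subsection{Airy test functions}
Fix a shift $s\in\R$, and consider the times $t$ with $R/2\le r(t-s)\le40R$. They form an interval of length $O(\vartheta)$. We abbreviate
\[
r=r(t-s),\quad V=V(r),\quad\kappa=\kappa(r),\quad y=r-|x|_*,\quad z=\kappa y .
\]

\begin{lem}[Test functions along the front]\label{L:airy}
There are functions $\uu$ and $\ou$ with the following properties.
\begin{enumerate}
\item[(a)] $\uu$ is continuous and vanishes unless $0<z<C(\log R)^{2/3}$. Where it is positive, it is smooth and $\cL\uu\ge0$. Moreover $0\le\uu\le Ce^{-Vy}$, and $\uu\ge cze^{-Vy}$ for $0\le z\le20$.
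\item[(b)] On $\{y>0\}$ we have $\ou>0$ and $\cL\ou\le\alpha\ou^2$, and $\ou\to\infty$ as $y\downarrow0$. For $y\ge1/v$ we have $\ou\le R^Ce^{-Vy}$.
\item[(c)] The function $H=e^{-Vy}(1-e^{-z})$ satisfies $\cL H\le\kappa_R^2(-cH+C\uu)$ on $\{y>0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\psi(z)=\mathrm{Ai}(z-\fa)$ and $\chi(z)=1-e^{-z}$. Then $\psi(0)=0<\psi'(0)$, $\psi>0$ on $(0,\infty)$, and $\psi''=(z-\fa)\psi$. Both $\psi$ and $\psi'$ are $O(e^{-cz^{3/2}})$. For $f\in\{\psi,\chi\}$ put $H_f=e^{-Vy}f(z)$ and $\mathcal Df=e^{Vy}\cL H_f$. Since $\dot r=V$, for $|x|\ge1$ we get
\begin{equation}\label{Df}
\mathcal Df=\tfrac12\kappa^2f''+Wf+\frac{\dot\kappa}{\kappa}zf'+\frac{d-1}{2|x|}(Vf-\kappa f'),
\end{equation}
where $W=b(r-y)-\frac12V^2-\dot Vy$. Here $\dot\kappa/\kappa=O(1/\vartheta)$, and
\[
\tfrac12V^2=b(r)-\tfrac12\fa\kappa^2,\qquad\dot V=b'(r)+O(\kappa^2/R),\qquad b'(r)y=\tfrac14\kappa^2z .
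\]
For $0\le y\le r$ we have $b(r-y)\le b(r)$, and also $b(r-y)=b(r)-b'(r)y+O(v^2y^2/R^2)$. These two facts give, respectively,
\[
W\le\tfrac12\kappa^2(\fa-z/3),\qquad W=\tfrac12\kappa^2(\fa-z)+O\big((1+z)^2/\vartheta\big).
\]
With $A_0=[\frac1{10},20]$, we claim that on $\{y>0\}$,
\begin{equation}\label{two}
|\mathcal D\psi|\le C/\vartheta,\qquad\mathcal D\chi\le\kappa_R^2\big(-c+C1_{A_0}(z)\big).
\end{equation}
If $|x|\ge R/4$, the last two terms of \eqref{Df} are $O(1/\vartheta)=o(\kappa_R^2)$. Then \eqref{two} follows from the equation for $\psi$, and from the fact that $\chi''+(\fa-z/3)\chi\le-\frac12$ off $A_0$. If $|x|<R/4$, then $z\asymp N^{2/3}$. So $\mathcal D\psi$ is smaller than any power of $R$, and $\mathcal D\chi\le W+O(v)\le-cv^2$. This also holds in $B_1$, where $|\nabla|x|_*|\le1$, $\Delta|x|_*=O(1)$ and $\beta(x)\le b(|x|_*)$.

Take $\delta=AN^{-1/3}$ with $A$ large. By \eqref{two},
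\[
\pm e^{Vy}\cL(H_\psi\pm\delta H_\chi)\le\vartheta^{-1}\big(-1+C1_{A_0}(z)\big).
\]
On $A_0$ we have $\psi\pm\delta\chi\ge c$. For $A'$ large, consider
\[
H_\pm=e^{\mp A'(t-s-m(R))/\vartheta}(H_\psi\pm\delta H_\chi).
\]
The prefactors are bounded above and below. We obtain $\cL H_+\le-ce^{-Vy}/\vartheta$, and $\cL H_-\ge0$ wherever $H_->0$. So $\uu=\max(H_-,0)1_{\{y>0\}}$ satisfies (a), and (c) follows from \eqref{two}.

For (b), let $\omega(\xi)=\xi^{-2}(1-\xi)_+^3$. Then $\omega+|\omega'|+|\omega''|\le C(\omega^2+1)1_{\{\xi<1\}}$. For a large constant $k$, the function $F=R^k\omega(vy)$ therefore satisfies
\[
\cL F\le\alpha F^2+CR^kv^21_{\{vy<1\}}.
\]
Take $\ou=F+R^{k'}H_+$, with $k'$ so large that $R^{k'}\cL H_+$ absorbs the last term.
\end{proof}

\subsection{Transporting mass along a path}
Let $v^{-2}\le t_1-t_0\le C\vartheta$. Let $g:[t_0,t_1]\to B_{C_*R/2}$ be a $C^2$ path with $|g'|\le Cv$, and let $e$ be a unit vector. Define a tube by
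\[
w(t)^2=v^{-2}+\frac{(t-t_0)(t_1-t)}{t_1-t_0},\qquad
\mathcal T_t=B\big(g(t)-(w(t)-1/v)e,\ w(t)\big).
\]
The tube is one-sided: on $\mathcal T_t$ we have $e\cdot(x-g)\le1/v$ and $|x-g|\le2w$. Put
\begin{gather*}
I(t)=\int_{t_0}^t\big(\beta(g)-\tfrac12|g'|^2\big)ds,\\
J(t)=\int_{t_0}^t\sup_{x\in\mathcal T_s}\big|\beta(x)-\beta(g)+g''\cdot(x-g)\big|\,ds,\\
U=\sup_{t}\sup_{x\in\mathcal T_t}\big\{g'(t)\cdot(x-g(t))-I(t)+J(t)\big\}.
\end{gather*}

\begin{lem}[Transport]\label{L:tube}
There is a constant $K$ with the following property. Let $M=X_{t_0}(B(g(t_0),1/(2v)))$. On $\{M\ge R^Ke^U\}$, with conditional probability at least $1-e^{-R}$ given $\cF_{t_0}$,
\[
X_t\big(B(g(t_1),C/v)\big)\ge R^{-K}e^{I(t_1)-J(t_1)}M\quad\text{for all }t\in[t_1-v^{-2},t_1].
\]
\end{lem}

\begin{proof}
Let $\eta(\xi)=(1-|\xi|^2)_+^3$. For every $A$ there is $A'$ such that
\begin{equation}\label{bump}
\tfrac12\Delta\eta-A|\nabla\eta|\ge-A'\eta,
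\end{equation}
since $\Delta\eta$ is positive and dominates $|\nabla\eta|$ near $|\xi|=1$. With $\xi=e+(x-g-e/v)/w$, put
\[
u=e^{\phi}\eta(\xi),\qquad\phi=g'\cdot(x-g)-I+J+A'\int_{t_0}^tw^{-2}ds .
\]
Differentiation gives
\begin{multline*}
e^{-\phi}\cL u=\big(\beta(x)-\beta(g)+g''\cdot(x-g)+J'+A'w^{-2}\big)\eta\\
+w^{-2}\big(\tfrac12\Delta\eta-ww'(\xi-e)\cdot\nabla\eta\big).
\end{multline*}
As $|ww'|\le\frac12$, this is nonnegative by \eqref{bump} with $A=1$. Since $\int w^{-2}=O(\log R)$, we have $u\le R^Ce^U$. At time $t_0$ we have $u\ge c$ on $B(g(t_0),1/(2v))$. For $t\ge t_1-v^{-2}$, the function $u$ is supported in $B(g(t_1),C/v)$ and is at most $R^Ce^{J(t_1)-I(t_1)}$. Apply Lemma \ref{L:sub}.
\end{proof}

\begin{lem}[Mass pushes the support]\label{L:launch}
There is a constant $K_0$ with the following property. Fix $s$, and let $\sigma$ be a stopping time. Outside an event of probability at most $e^{-R/2}$, if $R/2\le r(\sigma-s)\le3R$ and $\langle\uu_\sigma,X_\sigma\rangle\ge R^{K_0}$, then
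\[
\tau(\rho)\le s+Cv^{-2}\quad\text{for all }\rho\in[4R,16R].
\]
\end{lem}

\begin{proof}
By Lemma \ref{L:sub}, outside an event of probability $e^{-R}$, we have $\langle\uu_t,X_t\rangle\ge R^{K_0}/6$ from time $\sigma$ until $r=40R$. It remains to bring some of this mass to the curve $y=0$.

Fix a grid radius $\rho\in[4R,17R]$. Put
\[
\lambda=(\log R)^{1/3},\quad t_1=m(\rho)+s,\quad t_0=t_1-\lambda\kappa_R^{-2},\quad V_0=V(r(t_0-s)).
\]
Then $t_0>\sigma$. By Lemma \ref{L:airy}(a) and the pigeonhole principle, there is a net point $x_0=(r(t_0-s)-y_0)e$, with $|e|=1$ and $-1/v\le y_0\le C\lambda^2/\kappa_R$, such that
\[
X_{t_0}(B(x_0,1/(2v)))\ge R^{K_0-C}e^{V_0y_0}.
\]
Let $y(t)$ go linearly from $y_0$ to $0$ on $[t_0,t_1]$, and take $g(t)=(r(t-s)-y(t))e$. We have $y'=O(\lambda\kappa_R)$ and $V=V_0+O(\lambda\kappa_R)$. Hence
\[
\beta(g)-\tfrac12|g'|^2=V_0y'+O(\lambda^2\kappa_R^2),\qquad I(t)=V_0(y(t)-y_0)+O(\log R).
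\]
Both $g''$ and $\nabla\beta$ are $O(\kappa_R^3)$ on the tube, and $w=O(\lambda^{1/2}/\kappa_R)$. So $J=O(\lambda^{3/2})$. Since $g'$ is a positive multiple of $e$, we get $U\le V_0y_0+C\log R$.

None of these constants depends on $K_0$. So for $K_0$ large, Lemma \ref{L:tube} applies and gives $T(\rho-C/v)\le m(\rho)+s$. Take a union bound over $\rho$ and $x_0$, and use the monotonicity of $T$.
\end{proof}

\subsection{From the support to the mass}
The mass that first reaches a sphere is infinitesimal. The next lemma shows that a large mass follows close behind it.

\begin{lem}[The support is followed by mass]\label{L:seed}
For every $K$ there is $K_1$ with the following property. Let $\operatorname{supp}\mu\subset B_{R/2}$, $\rho\in[R,2R]$ and $t\ge0$. Outside an event that is negligible uniformly in $\mu,\rho,t$, if $T(\rho)<t$, then some net point $x$ satisfies
\[
\rho-K_1v^{-1}\log R\le|x|\le\rho,\qquad X_{t+K_1\eps}(B(x,1/(2v)))\ge R^K .
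\]
\end{lem}

\begin{proof}
Let $h=A/v$ and $k=\lceil A''\log R\rceil$, with large constants $A,A''$. Put
\[
\rho_i=\rho-(k+2-i)h\quad(0\le i\le k+1),\qquad t'=t+K_1\eps,
\]
and $\lambda=v^2/\sup_{R/2\le|x|\le2R}\alpha$. Let $M_i$ be the mass that $\Xi^{\rho_i}$ gives to the times up to $t$. Let $\mathcal G_i$ describe the evolution before exit from $B_{\rho_i}$.

Suppose that $|x|=\rho_i$. By \eqref{doubling}, $C\lambda(1-|x'-x|^2/h^2)^{-2}$ is a supersolution of $\cL u=\alpha u^2$ for $x'\in B(x,h)$. It therefore dominates the log-Laplace functional of every multiple of $M_{i+1}$. By (F3),
\[
P(M_{i+1}>0\mid\mathcal G_i)\le1-e^{-C\lambda M_i}.
\]
Next, use the one-dimensional version of $\eta$ to define
\[
u(s,x)=c\lambda e^{-cv^2(s-t)^+}\eta\big((|x|-\rho_i)/h\big).
\]
For $A$ large and $c$ small, \eqref{bump} gives $\cL u\ge cv^2u\ge\alpha u^2$. So, by (F3) and the maximum principle,
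\[
F_i:=\exp\big(-\langle u_{t'},X_{t'}^{\rho_{i+1}}-X_{t'}^{\rho_i}\rangle\big)
\quad\text{satisfies}\quad E[F_i\mid\mathcal G_i]\le e^{-c\lambda M_i}.
\]
Together, the two bounds give
\[
E[F_i1_{\{M_{i+1}>0\}}\mid\mathcal G_i]\le q:=\sup_{\xi\ge0}\min(1-e^{-C\xi},e^{-c\xi})<1 .
\]
The variable on the left is $\mathcal G_{i+1}$-measurable. On $\{T(\rho)<t\}$ all the $M_i$ are positive, by (F1). Thus $E[F_1\cdots F_k;\,T(\rho)<t]\le q^k$.

Let $M$ be the mass of $X_{t'}$ in $\{\rho_0\le|x|\le\rho_{k+1}\}$. Then $F_1\cdots F_k\ge\exp(-\lambda R^{-cK_1}M)$, so
\[
P\big(T(\rho)<t,\ M\le R^{cK_1}/\lambda\big)\le e\,q^k .
\]
Choose $A''$ to make this negligible. Then take $K_1$ large and apply the pigeonhole principle.
\end{proof}

Conversely, a slow support bounds the mass. Define
\[
G_s(\rho)=\int e^{-V(\rho)(\rho-|x|_*)}X_{m(\rho)+s}(dx),
\]
with $G_s(\rho)=0$ if $m(\rho)+s<0$.

\begin{lem}[Weighted mass]\label{L:G}
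Fix $s$. Outside a negligible event, if $\tau(\rho)\ge s+\eps$ for all $\rho\in[R/2,4R]$, then
\[
G_s(\rho)\le R^K\big(1+e^{-c\kappa_R^2(m(\rho)-m(R))}G_s(R)\big)\quad\text{for all }\rho\in[R,3R].
\]
\end{lem}

\begin{proof}
Let $t_0=\max(0,m(R)+s)$ and $t_1=m(3R)+s$. We may assume that $t_1\ge0$. Let $\sigma$ be the first time from $t_0$ on at which $X$ charges $\{y<1/v\}$ or $\langle\uu,X\rangle\ge R^{K_0}$. Under the hypothesis, the first alternative does not occur by time $t_1$. Outside a negligible event neither does the second, since by Lemma \ref{L:launch} it would give $\tau(4R)<s+\eps$.

Put $Y_t=\langle H_t,X_t\rangle$ and $\lambda=c\kappa_R^2$, with $c$ as in Lemma \ref{L:airy}(c). By that lemma and (F2), the drift of $Y$ before $\sigma$ is at most $-\lambda Y+C\lambda R^{K_0}$. Set
\[
\bar Y_t=R^{K_0}+e^{-\lambda(t-t_0)}Y_{t_0}.
\]
Then the drift of $Y/\bar Y$ is at most $C\lambda$. So on $\{\sigma>t_0\}$, the process $Y_t/\bar Y_t+C\lambda(t_1-t)$, stopped at $\sigma\wedge t_1$, is a nonnegative supermartingale. Its initial value is $O(N^{1/3})$. By the maximal inequality, $Y\le R^{C}\bar Y$ up to $\sigma\wedge t_1$, outside a negligible event.

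Finally, $Y_{t_0}\le G_s(R)+|\mu|$, and $H\ge cN^{-1/3}e^{-Vy}$ on $\{y\ge1/v\}$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}(i)}

\emph{Step 1: the delay $\tau(\rho)$ is almost decreasing.}
Apply Lemma \ref{L:seed} with $K$ large, and put $t'=t+K_1\eps$. For each net point $x$ that can occur there, define $s$ by $r(t'-s)=|x|+1/v$. Then $s=t-m(\rho)+O(\eps)$, and $\uu_{t'}\ge R^{-C}$ on $B(x,1/(2v))$. By Lemma \ref{L:launch}, outside a negligible event,
\begin{equation}\label{forward}
T(\rho)<t\ \Longrightarrow\ \tau(\rho')\le t-m(\rho)+K\eps\quad\text{for all }\rho'\in[4R,16R].
\end{equation}
Use this successively at the scales $R,4R,16R,\dots$, with deterministic times. The values of $\eps$ are summable. So for large $R$, every $t$, and every $\mu$ supported in $B_{R/2}$,
\begin{equation}\label{chain}
P\Big(T(R)<t,\ \sup_{k\ge0}\tau(4^kR)>t-m(R)+1\Big)\le1/R .
\end{equation}
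Letting $t\to\infty$ and then $R\to\infty$ shows that $T(\rho)=O(\rho)$ almost surely on $\Omega_\infty$. In particular, $T(\rho)$ lies in the range of the grid times.

In Steps 1--3 we now work on $\Omega_\infty$. Apply \eqref{forward} to all grid radii and grid times, use the monotonicity of $T$, and iterate over scales. Almost surely, for all large $\rho$,
\begin{equation}\label{almostdec}
\tau(\rho')\le\tau(\rho)+K\rho^{-p}\log\rho\quad\text{for all }\rho'\ge4\rho .
\end{equation}
Hence $\tau=\lim\tau(\rho)$ exists in $[-\infty,\infty)$.

\emph{Step 2: the weighted mass is polynomial.}
Let $R=2^n$, and let a subscript $j$ refer to the scale $2^j$. For $j_*\le j\le n$, let $s_j$ be the largest element of $v_j^{-2}\mathbb Z$ not exceeding $\tau(16R)-K'\eps_j$. Here $j_*$ is large and random, but does not depend on $n$.

If the constant $K'$ is large, \eqref{almostdec} shows that $s_j$ satisfies the hypothesis of Lemma \ref{L:G} at scale $2^j$. The conclusion of that lemma then holds too. Indeed, either $s_j$ is a grid shift, or $s_j<-2^{2j}$ and all the times involved are negative.

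We have $0\le s_{j+1}-s_j\le C\eps_j$. So $m(2^{j+1})+s_{j+1}=m(\rho)+s_j$ for some $\rho$ with $0\le\rho-2^{j+1}\le Cj/v_j$. Comparing the two weights at this common time gives $G_{s_{j+1}}(2^{j+1})\le2^{Cj}G_{s_j}(\rho)$. By Lemma \ref{L:G},
\[
G_{s_{j+1}}(2^{j+1})\le2^{Kj}\big(1+e^{-cN_j^{1/3}}G_{s_j}(2^j)\big)\le2^{Kj}+\tfrac12G_{s_j}(2^j).
\]
The starting value is at most $\sup_{t\le T(2^{j_*})}|X_t|$, which is finite and independent of $n$. Iterate, and apply Lemma \ref{L:G} once more. For all large $R$, the grid shift $s=s_n$ satisfies
\begin{equation}\label{Gbound}
s=\tau(16R)+O(\eps),\quad m(\rho)+s<T(\rho),\quad G_s(\rho)\le R^K\quad(R\le\rho\le2R).
\end{equation}

\emph{Step 3: the delay is almost increasing.}
Fix a grid shift $s\ge-m(17R)$. Put $t_0=\max(0,m(R)+s)$ and $s'=s-K''\eps$. Let $\ou$ be the function of Lemma \ref{L:airy} for the shift $s'$. We bound $\langle\ou_{t_0},X_{t_0}\rangle$ on the event that $\operatorname{supp}X_{t_0}\subset\overline{B_R}$ and $G_s(R)\le R^K$.

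If $t_0=m(R)+s$, then $r(t_0-s')\ge R+cK''v^{-1}\log R$. Since $V$ is increasing, we get $\langle\ou_{t_0},X_{t_0}\rangle\le R^{C+K-cK''}$. Otherwise $t_0=0$ and $R\le r(-s')\le18R$, so that $\langle\ou_0,\mu\rangle\le e^{-cN}$.

Take $K''$ large. By Lemma \ref{L:bar}, outside a negligible event the support stays within the radius $r(t-s')$ from time $t_0$ until this radius reaches $40R$. Applying this to the shift in \eqref{Gbound} gives
\[
\tau(32R)\ge\tau(16R)-K\eps\quad\text{for all large }R.
\]
Summation shows that $\tau>-\infty$ and $\tau(R)\le\tau+K\eps$. Together with \eqref{almostdec}, this proves (i) on $\Omega_\infty$. Off $\Omega_\infty$, $T(\rho)=\infty$ for large $\rho$. So $T(\rho)\to\infty$ almost surely, and $X$ is finite, continuous and compactly supported.

\emph{Step 4: survival and non-degeneracy.}
Since $T(\rho)\to\infty$, we have $\Omega_\infty\subset S$. For the converse, let $\nu$ be supported in $\overline{B_\rho}$. As $\alpha$ is bounded below on $B_{\rho+1}$, comparison with the supersolution $C/(1-t)$ gives $P_\nu(X_1^{\rho+1}=0)\ge e^{-C|\nu|}$. On this event, $X_1=0$ or $T(\rho)\le1$. Applying the log-Laplace equation to a function supported outside $\overline{B_\rho}$ gives $P_\nu(T(\rho)\le1)\ge1-e^{-c|\nu|}$.

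So the probability of dying out or leaving $\overline{B_\rho}$ within one time unit is bounded below, uniformly in $\nu$. By the Markov property, $S=\Omega_\infty$ almost surely.

Finally, let $|x|=R$. The mass $X_1(B(x,1/(2v)))$ is infinitely divisible and non-constant, hence unbounded. On the event that it is large enough, apply Lemma \ref{L:launch} to the descendants of this mass, and then \eqref{chain} at scale $4R$. With conditional probability at least $\frac12$, the event $\Omega_\infty$ occurs and $\tau\le3-m(R)$. Thus $P_\mu(S)>0$, and $\tau$ is not bounded below on $S$. \qed

\begin{rem}\label{R:zero}
The positivity of $\alpha$ in $B_1$ is used only to identify $S$ with $\Omega_\infty$. If $\alpha$ vanishes at the origin, Theorem \ref{T:main} holds with $\Omega_\infty$ in place of $S$. \hfill$\diamond$
\end{rem}

\section{The growth of the total and the local mass}\label{S:mass}

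We work on $S$. Define
\begin{gather*}
\Theta_a(E)=\int_{\rho_E}^{\ell_E}\frac{d\xi}{q_E}+\int_{a\wedge\ell_E}^{\ell_E}\frac{d\xi}{q_E},\\
\st_a(E)=m(\rho_E)+\Theta_a(E),\qquad\cA_a(E)=E\st_a(E)-\Phi_a(E).
\end{gather*}
Consider the solution of $\xi''=-b'(\xi)$ that leaves $\rho_E$ with speed $q_E(\rho_E)$. It turns at $\ell_E$ and, if $a<\ell_E$, returns to $a$. This trip takes time $\Theta_a(E)$. Along it $b-\frac12\xi'^2=E-\xi'^2$, so the integral of $b-\frac12\xi'^2$ is $\cA_a(E)$. Lemma \ref{L:Gamma} in the Appendix relates these quantities to $\Gamma_a$.

\subsection{The upper bound}

\begin{lem}[Stationary supersolutions]\label{L:wkb}
Let $\ell$ be large and $E=b(\ell)$. There is a positive radial function $h\in C^{1,1}(\overline{B_\ell})$ such that $(\frac12\Delta+\beta-E)h^{\pm1}\le0$ almost everywhere and
\[
\log h(x)=\int_0^{|x|}q_E+O(\log\ell).
\]
\end{lem}

\begin{proof}
Write $q=q_E=\gamma\sqrt{\ell^p-\xi^p}$. Let $\phi=A(\xi^{-1}+(\ell-\xi)^{-1})$ and $\tilde q=(q-\phi)_+$. Then $|q'|\le Cq\phi/A$ and $|\phi'|\le\phi^2/A$. Where $q>\phi$, we also have $\tilde q^2\le q^2-q\phi$. So for $A$ large,
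\[
\tilde q^2+|\tilde q'|+(d-1)\tilde q/\xi\le q^2 .
\]
Take $h=\exp\int_0^{|x|}\tilde q$, and note that $\int_0^\ell\min(q,\phi)=O(\log\ell)$.
\end{proof}

We split the mass according to the largest radius that its ancestral path has visited. Let $\ell_k=k^{2/(2+p)}$, so that $\ell_k-\ell_{k-1}\asymp\ell_k^{-p/2}$. Fix a large $k$. Put $E=b(\ell_k)$, choose $R$ with $R\le\rho_E<2R$, and take $h$ from Lemma \ref{L:wkb} with $\ell=\ell_k$. Let $f=1/h$ if $a<\infty$, and $f=1$ if $a=\infty$.

Along a Brownian path, use $h/h(\ell_{k-1})$ until the exit from $B_{\ell_{k-1}}$. Then use $f/f(\ell_{k-1})$ until the exit from $B_{\ell_k}$, and zero afterwards. The first two functions agree at the switch. Multiplied by $e^{\int(\beta-E)}$, this functional is a supermartingale. By (F4), so is the right-continuous process
\[
Y_t=e^{-Et}\Big(\frac{\langle h,X_t^{\ell_{k-1}}\rangle}{h(\ell_{k-1})}
+\frac{\langle f,X_t^{\ell_k}-X_t^{\ell_{k-1}}\rangle}{f(\ell_{k-1})}\Big).
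\]
For a fixed $t_0$, we have $\sup_{t\ge t_0}Y_t\le R^7Y_{t_0}$ outside a negligible event. There are $O(R^2)$ values of $k$ at scale $R$. So almost surely, for large $k$, we may take $t_0=m(\rho_E)+s$ with the grid shift $s$ of \eqref{Gbound}. By part (i), $Es=E\tau+O(\log R)$.

Up to time $t_0$, all the mass lies in $\overline{B_{\rho_E}}$ and $X^{\ell_{k-1}}=X^{\ell_k}=X$. On $[0,\rho_E]$ we have $q_E\ge\sqrt E\ge V(\rho_E)$. Therefore \eqref{Gbound} gives
\[
Y_{t_0}\le R^K\exp\Big(-E\big(m(\rho_E)+\tau\big)-\int_{\rho_E}^{\ell_k}q_E\Big).
\]
On $B_a\cap B_{\ell_k}$ we have $f/f(\ell_{k-1})\ge R^{-C}\exp\int_{a\wedge\ell_k}^{\ell_k}q_E$. Hence, for all $k$ beyond a random $k_0$ and for all $t\ge0$,
\[
(X_t^{\ell_k}-X_t^{\ell_{k-1}})(B_a)\le\ell_k^Ke^{E(t-\tau)-\Phi_a(E)}\le\ell_k^Ke^{\Gamma_a(t-\tau)}.
\]

By part (i), for large $t$ only the terms with $\ell_k\le2r(t-\tau)$ are nonzero. The remaining mass $|X_t^{\ell_{k_0}}|$ grows at most exponentially, because $e^{-b(\ell)t}|X^\ell_t|$ is a supermartingale for each $\ell$. On the other hand, $\Gamma_a(t)/t\to\infty$ by definition. Summing over $k$ proves the upper bound in (ii). The upper bound in (iii) follows from $B\subset B_a$ and Lemma \ref{L:Gamma}.

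\subsection{The lower bound}
Fix $a\in(0,\infty]$ and a large time $t$. By Lemma \ref{L:Gamma}, we can choose a scale $R\asymp r(t-\tau)$ and a grid radius $\rho\in[R,2R]$ such that, with $E=2b(\rho)$,
\begin{equation}\label{choice}
t-\tau-\st_a(E)\asymp K_2\eps .
\end{equation}
The constant $K_2$ will be chosen last. Let $t_1$ be the first grid time after $t$.

Apply part (i), and Lemma \ref{L:seed} at the first grid time after $T(\rho)$. We obtain a time $t_0=m(\rho)+\tau+O(\eps)$ and a net point $x_0=|x_0|e$ such that
\[
\rho-O(v^{-1}\log R)\le|x_0|\le\rho,\qquad X_{t_0}(B(x_0,1/(2v)))\ge R^K .
\]
Here $K$ is any constant fixed in advance. On $[t_0,t_1]$ take $g=\xi e$, where
\[
\xi''=-b'(\xi),\qquad\xi(t_0)=|x_0|,\qquad\xi'(t_0)=q_E(|x_0|).
\]
If $K_2$ is large, then by time $t_1$ the path has completed the trip described above and has continued for a further time of order $\eps$. So $B(g(t_1),C/v)\subset B_a$ and $I(t_1)=\cA_a(E)+O(\log R)$. We now check that $J$ and $U$ are bounded above by constants independent of $K$ and $K_2$, for large $R$.

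Since $g''=-\nabla\beta(g)$, the integrand of $J$ is at most $C\xi^{p-2}w^2$ provided that $w\le\xi/4$. While $\xi\ge R/2$ we have $w^2\le C\vartheta$, and the contribution to $J$ is $O(R^{p-2}\vartheta^2)=O(1)$. On the rest of the path we have $|\xi'|\asymp v$, $\xi\ge a/2$ and $w^2\le C\xi/v$. The contribution there is $O(v^{-2}\int_0^R\xi^{p-1}d\xi)=O(1)$.

Next, $I'=2(b(\xi)-b(\rho))$. On the outward trip this gives $I\ge-o(1)$. The tube is one-sided, so there we also have $g'\cdot(x-g)\le C$. On the return trip $I$ first increases and then decreases. By Lemma \ref{L:Gamma} it is at least $cN$ at both ends of that trip, hence throughout. This dominates $|g'\cdot(x-g)|\le Cv\sqrt\vartheta=C\sqrt N$. So $U\le C$.

Only polynomially many paths $g$ arise at scale $R$. So for $K$ large, the conclusion of Lemma \ref{L:tube} holds almost surely for the path just chosen, once $R$ is large. By \eqref{choice} and Lemma \ref{L:Gamma},
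\[
\log X_t(B_a)\ge\cA_a(E)-O(\log R)=\Gamma_a(t-\tau)-O(\log R).
\]
This proves (ii).

For (iii) it suffices to treat countably many balls $B$. Take $a=1$, and replace the right side of \eqref{choice} by $1/v$. Follow the same path until it returns to the unit sphere. In the remaining time, which is of order $1/v$, continue it in a $C^2$ fashion to the center of $B$, with $|g'|\le Cv$ and $|g''|\le Cv^2$. This changes $I$ and $J$ by $O(v)=o(N)$, so we still have $U\le C$. Lemmas \ref{L:tube} and \ref{L:Gamma} give $\log X_t(B)\ge\Gamma_0(t-\tau)-O(v)$. The proof of Theorem \ref{T:main} is complete. \qed

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{C:expl}]
Let $b_0=0$ and $\rho=\rho_E$, so that $E=\gamma^2\rho^p$. Integrate the identity
\[
\frac d{d\eta}\big(\eta\sqrt{2-\eta^p}\big)=\frac{(1-p/2)-(1+p/2)(\eta^p-1)}{\sqrt{2-\eta^p}}
\]
and use scaling. This gives
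\[
\Theta_\infty=\gamma^{-1}\theta\rho^{1-p/2},\qquad\cA_\infty=\frac{2+(2-p)\theta}{2+p}\,\gamma\rho^{1+p/2}.
\]
The same formulas hold for $a=0$, with $\theta_{\rm loc}$. Expanding $1/V$ gives $m=m_0+m_1+\mathrm{const}+O(\rho^{-p})$, where $m_0$ is $\frac{2}{(2-p)\gamma}\rho^{1-p/2}$, or $\gamma^{-1}\log\rho$ if $p=2$, and
\[
m_1=\frac{3\fa(2p)^{2/3}}{(2-5p)\gamma^{5/3}}\,\rho^{(2-5p)/6}.
\]
For $p=2/5$, replace $3/(2-5p)$ by $\frac12\log\rho$. Absorb the constant into $\tilde\tau$.

Viewed as a function of $m_0+\Theta_\infty$, the quantity $\cA_\infty$ has first derivative $E$ and second derivative $O(v^2/\vartheta)$. It takes the value $\frac{2+(2-p)\theta}{2+p}N_t$ at $t-\tilde\tau$. Also $m_1^2v^2/\vartheta\to0$. Taylor's formula and Lemma \ref{L:Gamma} therefore give
\[
\Gamma_\infty(t-\tau)=\tfrac{2+(2-p)\theta}{2+p}N_t-\gamma^2\varrho_t^p\,m_1(\varrho_t)+O(1),
\]
which is \eqref{explicit}. The local case is the same.

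If $p=2$, a positive $b_0$ changes $\st_a$ by a constant plus $O(\rho^{-2})$, and it changes $\cA_a$ by $O(1)$. If $p<2$, it changes both by a factor $1+o(1)$.
\end{proof}

For \eqref{quadratic}, note that $\theta=\pi/4$ and $\theta_{\rm loc}=3\pi/4$ when $p=2$.

\begin{proof}[Proof of Corollary \ref{C:bbm}]
Take $\alpha=\beta$ and $\mu=\delta_x$, using Remark \ref{R:zero} if $b_0=0$. For the bounded rates $\beta\wedge n$, the coupling \eqref{coupling} is given by \cite[Theorem 6 and Remark 2]{FS}. Since $T(\rho)\to\infty$, the two marginal laws converge in total variation on bounded time intervals as $n\to\infty$. So the joint laws are tight, and any limit point satisfies \eqref{coupling}.

At rational times, $Z$ is carried by the support of $X$. Hence $Z$ leaves $\overline{B_\rho}$ no earlier than $T(\rho)$, and $\Omega_\infty$ occurs whenever $Z_0\ne0$. Conversely, by \eqref{coupling} and the Borel--Cantelli lemma, the balls supplied by Lemma \ref{L:seed} contain particles of $Z$ for all large $R$. This gives (i) for $Z$. Theorem \ref{T:comp}(ii) gives (ii) for $a=\infty$. Finally, condition on the event $|Z_0|=1$, which has probability $1/e$.
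\end{proof}

The following questions are not settled here.

\begin{problem}
What is the coefficient of the logarithmic term in Theorem \ref{T:main}(ii)? What happens when $\alpha$ grows or decays faster than every power? Does $|Z_t|/|X_t|\to1$ hold on $\{|X_t|\to\infty\}$ when $L$ is not conservative?
\end{problem}

\section{Appendix: properties of $\Gamma_a$}

\begin{lem}\label{L:Gamma}
Fix $a\in[0,\infty]$. Let $E$ be large and $R\asymp\rho_E$. Then
\[
\st_a'(E)\asymp\vartheta/v^2,\qquad\cA_a(E)\asymp N,\qquad\Gamma_a(\st_a(E))=\cA_a(E)+O(1).
\]
On $[0,\st_a(2E)]$, the function $\Gamma_a$ is Lipschitz with constant $O(v^2)$. If $0<a<\infty$, then $\Gamma_a-\Gamma_0\asymp v$ at $\st_a(E)$.
\end{lem}

\begin{proof}
Since $d\rho_E/dE\asymp R/v^2$, the derivative of $m(\rho_E)$ is of order $\vartheta/v^2$. With $\ell=\ell_E$, scaling gives
\[
\Theta_a=\frac{\ell^{1-p/2}}{\gamma}\Big(\int_{\rho_E/\ell}^1+\int_{(a/\ell)\wedge1}^1\Big)\frac{d\eta}{\sqrt{1-\eta^p}},
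\qquad\Big(\frac{\rho_E}{\ell}\Big)^p=\frac12-\frac{b_0}{\gamma^2\ell^p}.
\]
As $p\le2$, it follows that $-o(\vartheta/v^2)\le\Theta_a'\le C\vartheta/v^2$. This proves the first assertion.

Next, $\partial_Eq_E=1/q_E$, $q_E(\ell_E)=0$ and $q_E(\rho_E)=\sqrt E$. Therefore
\begin{equation}\label{Phi}
\Phi_a'(E)=\st_a(E)+\frac{d\rho_E}{dE}\Big(\frac E{V(\rho_E)}-\sqrt E\Big)=\st_a(E)+O(\vartheta N^{-2/3}).
\end{equation}
So $\cA_a'=E\st_a'+O(\vartheta N^{-2/3})\asymp\vartheta$, and integration gives $\cA_a\asymp N$.

Now consider $F(E')=E'\st_a(E)-\Phi_a(E')$. By \eqref{Phi} and the first assertion, $F$ increases on $[E_1,E/2]$ for a fixed large $E_1$, and it decreases on $[2E,\infty)$. For $E'\le E_1$ we have $F(E')=O(\st_a(E))=o(N)$. On $[E/2,2E]$,
\[
F(E')\le F(E)+C\vartheta N^{-2/3}|E'-E|-c\vartheta v^{-2}(E'-E)^2\le F(E)+O(N^{-1/3}).
\]
Since $F(E)=\cA_a(E)$, this proves the third assertion. It also shows that the supremum is attained in $[E/2,2E]$.

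The function $\Gamma_a$ is convex and increasing. It increases by $O(N)$ on $[\st_a(2E),\st_a(4E)]$, an interval whose length is of order $\vartheta$. This gives the Lipschitz bound.

Finally, let $0<a<\infty$. Then $\st_0-\st_a=O(1/v)$, so the suprema defining $\Gamma_0$ and $\Gamma_a$ at $\st_a(E)$ are both attained at points of order $E$. At such points $\Phi_0-\Phi_a\asymp v$.
\end{proof}

\begin{thebibliography}{BBHHR}

\bibitem[BBHH]{BBHH} J. Berestycki, \'E. Brunet, J. W. Harris and S. C. Harris, \emph{The almost-sure population growth rate in branching Brownian motion with a quadratic breeding potential}, Statist. Probab. Lett. \textbf{80} (2010), 1442--1446.

\bibitem[BBHHR]{BBHHR} J. Berestycki, \'E. Brunet, J. W. Harris, S. C. Harris and M. I. Roberts, \emph{Growth rates of the population in a branching Brownian motion with an inhomogeneous breeding potential}, Stochastic Process. Appl. \textbf{125} (2015), 2096--2145; arXiv:1203.0513.

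\bibitem[CE]{CE} Z.-Q. Chen and J. Engl\"ander, \emph{Superdiffusions with large mass creation --- construction and growth estimates}, arXiv:1706.09864 (2017), whose numbering we follow. Published as \emph{Superdiffusions with super-exponential growth: construction, mass and spread}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{56} (2020), 1809--1840.

\bibitem[DP]{DP} D. A. Dawson and E. A. Perkins, \emph{Historical processes}, Mem. Amer. Math. Soc. \textbf{93} (1991), no. 454.

\bibitem[Dy]{Dy} E. B. Dynkin, \emph{Diffusions, superdiffusions and partial differential equations}, Amer. Math. Soc., Providence, 2002.

\bibitem[EKW]{EKW} M. Eckhoff, A. E. Kyprianou and M. Winkel, \emph{Spines, skeletons and the strong law of large numbers for superdiffusions}, Ann. Probab. \textbf{43} (2015), 2545--2610.

\bibitem[FZ]{FZ} M. Fang and O. Zeitouni, \emph{Slowdown for time inhomogeneous branching Brownian motion}, J. Stat. Phys. \textbf{149} (2012), 1--9.

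\bibitem[FS]{FS} K. Fleischmann and J. M. Swart, \emph{Trimmed trees and embedded particle systems}, Ann. Probab. \textbf{32} (2004), 2179--2221.

\bibitem[HH]{HH} J. W. Harris and S. C. Harris, \emph{Branching Brownian motion with an inhomogeneous breeding potential}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{45} (2009), 793--801.

\bibitem[Is]{Is} I. Iscoe, \emph{On the supports of measure-valued critical branching Brownian motion}, Ann. Probab. \textbf{16} (1988), 200--221.

\bibitem[LS]{LS} S. P. Lalley and T. Sellke, \emph{A conditional limit theorem for the frontier of a branching Brownian motion}, Ann. Probab. \textbf{15} (1987), 1052--1061.

\bibitem[MZ]{MZ} P. Maillard and O. Zeitouni, \emph{Slowdown in branching Brownian motion with inhomogeneous variance}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{52} (2016), 1144--1160.

\bibitem[NRR]{NRR} J. Nolen, J.-M. Roquejoffre and L. Ryzhik, \emph{Power-like delay in time inhomogeneous Fisher--KPP equations}, Comm. Partial Differential Equations \textbf{40} (2015), 475--505.

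\bibitem[RS]{RS} M. I. Roberts and J. Schweinsberg, \emph{A Gaussian particle distribution for branching Brownian motion with an inhomogeneous branching rate}, Electron. J. Probab. \textbf{26} (2021).

\end{thebibliography}

\end{document}
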